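# Exact Asymptotics for the Integrality Gap of Random Integer Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the gap between a random 0–1 program with $n$ variables and $m$ constraints and its linear relaxation. For the knapsack problem the order $\log^2 n/n$ has been known since the 1980s, but the known bounds determine neither the constant, nor the fluctuations, nor the dependence on $m$. For fixed $m$ we derive the constant and a central limit theorem. We also show that a maximum-entropy relaxation locates the integer optimum up to an error with a Gumbel limit law. For Gaussian data and growing $m$ we prove the bound $O(m^2\log^2 n/n)$ and show that this order is attained.

## I. Introduction

A basic question in the average-case analysis of optimization is how closely a linear relaxation approximates an integer program. The difference $G$ of the two optimal values, the integrality gap, controls how many variables can be fixed in advance and how large a branch-and-bound tree can grow.

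For the knapsack problem with uniform weights and profits, Lueker [1] proved $\mathrm E[G]=O(\log^2n/n)$. Goldberg and Marchetti-Spaccamela [2] showed that this order is correct. Dyer and Frieze [3] extended the upper bound to $m$ constraints with a constant exponential in $m$. Dey, Dubey and Molinaro [4] deduced that branch-and-bound takes polynomial time for fixed $m$.

For Gaussian data, Borst, Dadush, Huiberts and Tiwari [5] obtained a gap of order at most $m^{2.5}(m+\log n)^2/n$ and trees of size $n^{\mathrm{poly}(m)}$. Borst, Dadush and Mikulincer [6] proved bounds polynomial in $m$ for further distributions. To our knowledge, the convergence of $nG/\log^2n$ has remained open even in Lueker's model, as has the correct power of $m$.

In this paper we settle both questions. For example, the uniform knapsack problem with capacity $bn$, $0<b<1/2$, satisfies
$$\mathrm E[G]=\frac{3+o(1)}{2\pi^2\min\{1,\sqrt{6b}\}}\cdot\frac{\log^2n}{n}.\tag{1}$$

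The main idea comes from Honda's analysis of random codes [7]. He chooses the exponential tilt according to the realized sent and received sequences. This produces a quadratic correction in the exponent, and with that correction the error probability takes the asymptotically exact form $1-e^{-u}$. Here the competing codewords are replaced by modifications of the fractional optimum. We tilt their cost and their resource use according to the realized instance, and the number of good modifications then becomes Poisson.

We also use the reduced-cost identity of [1], [3], the core of Balas and Zemel [8], and a rank argument of the kind used for number partitioning by Borgs, Chayes and Pittel [9]. Our counting formula has the form of the maximum-entropy approximation of Barvinok and Hartigan [10].

## II. Preliminary

We write $\ell=\log n$ (natural logarithm). The positive constants $C$ and $\gamma$ may change from line to line. "W.h.p." means with probability tending to one, and a probability is *negligible* if it is $O(n^{-K})$ for every $K$.

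We use two standard facts [11], [12].

* **(VC)** For $n$ i.i.d. points in $\mathbb R^{m+1}$, the empirical frequencies of all intersections of two half-spaces are within $\epsilon$ of their probabilities, except with probability $n^{Cm}e^{-n\epsilon^2/8}$.
* **(SV)** For $p\le q$, the singular values of a $p\times q$ standard Gaussian matrix are within $\sqrt p+t$ of $\sqrt q$, except with probability $2e^{-t^2/2}$.

### A. Random Programs

The items $(a_i,c_i)\in\mathbb R^m\times\mathbb R$, $i\le n$, are i.i.d. with density $f$. For $A=(a_1,\dots,a_n)$ and $b\in\mathbb R^m$ let
$$\mathrm{IP}=\max\{c^Tx: Ax\le nb,\ x\in\{0,1\}^n\}.$$
Let $\mathrm{LP}$ be the same maximum over $[0,1]^n$, and let $G=\mathrm{LP}-\mathrm{IP}$. The dual problem minimizes $nD_n(u)$ over $u\ge0$, where
$$D_n(u)=b^Tu+\frac1n\sum_i(c_i-u^Ta_i)^+,\qquad D(u)=\mathrm E[D_n(u)].$$
Except in Theorem 3, we fix $m,b,f$ and assume the following.

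* **(A1)** $f(a,c)\le Ce^{-\gamma|(a,c)|}$.
* **(A2)** $D$ attains its minimum over $u\ge0$ at some $\bar u$, and $f\ge\gamma$ near some point of the hyperplane $c=\bar u^Ta$.
* **(A3)** $\int|f(a,u^Ta+r)-f(a,\bar u^Ta)|\,da\le C(|u-\bar u|+|r|)^\gamma$ for $(u,r)$ near $(\bar u,0)$.

Define
$$\kappa=2\int f(a,\bar u^Ta)\,da,\qquad g(v)=\frac{f(v,\bar u^Tv)+f(-v,-\bar u^Tv)}{\kappa}.$$
Then $g$ is a bounded symmetric probability density with exponential tails.

The assumptions cover the two standard models.

* In the *uniform model*, $f$ is uniform on $[0,1]^{m+1}$, $b>0$ and $\min_jb_j<1/2$. Here $D$ is coercive and $\bar u\ne0$, which gives (A2) and (A3). For $m=1$, solving $D'(\bar u)=0$ gives $\kappa=2\min\{1,\sqrt{6b}\}$.
* In the *Gaussian model*, $f$ is standard normal and the negative part of $b$ satisfies $|b^-|<(2\pi)^{-1/2}$. Here $D(u)=b^Tu+\sqrt{(1+|u|^2)/2\pi}$ and $\kappa=\sqrt{2/\pi-4|b^-|^2}$.

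### B. Optimal Basis

Take a set $J$ of constraints and a set $B$ of items with $|J|=|B|=d$. Let $u$ be the vector supported on $J$ with $u^Ta_i=c_i$ for $i\in B$, and put $r_i=c_i-u^Ta_i$. We call $(J,B)$ *optimal* if $u_J>0$ and
$$z:=nb-\sum_{i:r_i>0}a_i=\sum_{i\in B}x_i^*a_i+s$$
with $0<x_i^*<1$, $s_J=0$, and $s_j>0$ for $j\notin J$. Set $x_i^*=\mathbf 1\{r_i>0\}$ for $i\notin B$. By complementary slackness, $x^*$ solves the relaxation and
$$\mathrm{LP}-c^Tx=\sum_i|r_i|\,|x_i-x_i^*|+u^T(nb-Ax),\qquad x\in[0,1]^n.\tag{2}$$
In particular, almost surely at most one pair is optimal. Lemma 1 shows that one exists w.h.p. For this pair define
$$H=\sum_{j\in J}\log(nu_j),\qquad d_*=\frac{d+\bar d}{2},\qquad \bar d=|\{j:\bar u_j>0\}|,$$
and let $\Sigma$ be the covariance matrix of the $J$-marginal of $g$.

If $d=0$ then $G=0$. We say that $X_n$ converges to a continuous distribution function $F$ *on* $\{d\ge1\}$ if $\Pr[d\ge1,X_n\le t]-\Pr[d\ge1]F(t)\to0$ for all $t$.

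## III. Main Result

Let $h$ be the binary entropy function and define
$$\mathrm{Ent}(V)=\max\Big\{\sum_ih(x_i): x\in[0,1]^n,\ Ax\le nb,\ c^Tx\ge V\Big\}.$$

**Theorem 1.** *On $\{d\ge1\}$, the random variable*
$$\frac{e^{\mathrm{Ent}(\mathrm{IP})-H}}{\sqrt{2\pi H\det\Sigma}}\left(\frac{6H}{\pi^3\kappa^2}\right)^{d/2}$$
*converges to the exponential distribution with mean one.*

This theorem describes the integer optimum through a convex program that depends on the instance. Averaging over the instance gives explicit asymptotics.

**Theorem 2.** *On $\{d\ge1\}$,*
$$G=\frac{3d_*^2\log^2n}{\pi^2\kappa n}\left(1+\frac{\sqrt{6\zeta(3)}}{\pi\sqrt{d_*\log n}}\,Z_n\right),$$
*where $Z_n$ converges to the standard normal distribution. W.h.p. the integer optimum differs from $x^*$ in $(6\pi^{-2}\log2+o(1))\,d_*\log n$ coordinates. In the uniform model we also have*
$$\mathrm E[G]=\frac{3\,\mathrm E[d_*^2]+o(1)}{\pi^2\kappa}\cdot\frac{\log^2n}{n}.$$

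If $\partial_jD(\bar u)>0$ whenever $\bar u_j=0$, then $d_*=d=\bar d$ w.h.p. (Appendix A). Thus $d_*=m$ in the uniform model with equal capacities, which gives (1). In the Gaussian model with no $b_j$ equal to zero, $d_*$ is the number of negative $b_j$.

The quadratic dependence on $m$ persists when $m$ grows.

**Theorem 3.** *Consider the Gaussian model, where $m$ and $b$ may depend on $n$.*

1. *If $m\le n/\log^2n$ and $|b^-|\le1/10$, then w.h.p. $G\le Cm^2\log^2n/n$ for an absolute constant $C$.*
2. *If $m\le n^{1/4}$ and $b=-\mathbf 1/(10\sqrt m)$, then w.h.p. $G\ge m^2\log^2n/(16n)$.*

The three theorems are proved in Sections IV, V and VI.

**Remark 1.** Optimizing the tilt for each instance contributes two terms, $W^2/2$ and $Q$ in Lemma 3. They correspond to the term $n\bar Z'(\eta)^2/2\mu_2$ in [7], and they do not vanish. For instance, $Q$ converges to $(\log2-\frac12)\chi^2_d$, so that given the reduced costs alone the number of good solutions is only mixed Poisson.

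**Remark 2.** For fixed $m$, branch-and-bound with variable branching and best-bound node selection creates at most $n^{d_*+1}\ell^C\le n^{m+1+o(1)}$ nodes w.h.p. We show this in Section V.

## IV. First Asymptotic Expansion

We first reduce the program to the items of small reduced cost. Put $v_i=-\mathrm{sgn}(r_i)a_i$, and define the basis data and the *core* by
$$\omega=(J,B,(a_i,c_i,x_i^*)_{i\in B}),\qquad \mathcal C=\{(n|r_i|,v_i): i\notin B,\ n|r_i|\le\ell^5\}.$$
For $\sigma\in\{0,1\}^B$ let $y_\sigma$ be the restriction of $\sum_{i\in B}(x_i^*-\sigma_i)a_i$ to $J$.

**Lemma 1.**

(i) *Except with negligible probability, an optimal pair exists, $|u-\bar u|\le\delta:=\ell^4/\sqrt n$, and every item has norm at most $\ell^2$.*

(ii) *Up to an error $O(n^{-\gamma})$ in total variation, $\mathcal C$ is independent of $\omega$ and is a Poisson process of intensity $\kappa g(v)$ on $(0,\ell^5]\times\mathbb R^m$.*

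(iii) *W.h.p., $s_j\ge n^{1/4}$ for $j\notin J$, $u_j\ge\ell^{-C}n^{-1/2}$ for $j\in J$, and $|a_i|\le\ell^{1/4}$ for $i\in B$. If $d\ge1$, then w.h.p. the points $y_\sigma$ are at distance at least $n^{-1/4}$ from each other and from $0$.*

The proof is in Appendix A. Parts (i) and (iii) give, w.h.p.,
$$H=d_*\ell+O(\log\ell).\tag{3}$$

Next we define the limiting problem. Fix $J$ with $d\ge1$ and a number $H$ of order $\ell$, and put $k=6H/\pi^2$ and $\beta=\kappa/k$. The data are as follows.

* Prices $w_j\ge n^{1/3}$, $j\in J$, with $\prod_jw_j=\beta^de^H$.
* A nonempty set $\mathcal Y\subset\mathbb R^J$ of at most $2^m$ points, of norm $O(\ell^{1/4})$ and at mutual distance at least $n^{-1/4}$.
* A Poisson process $(\xi_i)$ of rate $k$ on $(0,\beta\ell^5]$, with i.i.d. marks $v_i$ drawn from the $J$-marginal of $g$.

Writing $\xi(S)$ and $v(S)$ for sums over $S$, let
$$\tau=\min\{\xi(S)+w^T(y-v(S)): S\ne\emptyset,\ y\in\mathcal Y,\ v(S)\le y\}.$$
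With $p_i=1/(1+e^{\xi_i})$, define
$$\Phi=\sum_i\log(1+e^{-\xi_i}),\qquad\bar\xi=\sum_ip_i\xi_i,\qquad\bar v=\sum_ip_iv_i,$$
$$H_1=H+\tfrac12\log(2\pi H\det\Sigma)-\tfrac d2\log\frac{k}{\pi\kappa^2}-\log|\mathcal Y|,$$
$$W=\frac{H_1-\Phi-\bar\xi}{\sqrt H},\qquad Q=\frac{\bar v^T\Sigma^{-1}\bar v}{k}.$$
A sum $\sum_i\phi(\xi_i)$ has mean $k\int\phi$ and variance $k\int\phi^2$. Hence, up to errors $O_P(\sqrt H)$,
$$\Phi\approx\bar\xi\approx\frac H2,\quad\sum_ip_i(1-p_i)\xi_i^2\approx H,\quad\sum_ip_i\approx k\log2,\quad\sum_ip_i(1-p_i)\approx\frac k2.\tag{4}$$
In particular, $W$ and $Q$ are $O_P(1)$.

**Lemma 2.** *For every sequence of such data, $\exp(\Phi+\tau-W^2/2-Q-H_1)$ converges to the exponential distribution with mean one. W.h.p. every minimizing set has $|S|=k\log2+O(H^{2/3})$.*

The proof is in Appendix B.

Return to the program and condition on $\omega$ with $d\ge1$. Take $\xi_i=\beta n|r_i|$, $w=\beta nu_J$ and $\mathcal Y=\{y_\sigma\}$, and restrict the $v_i$ to $J$. By Lemma 1, Lemma 2 applies, and in particular $\tau=H/2+O_P(\sqrt H)$.

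Suppose that an integer point equals $\sigma$ on $B$ and differs from $x^*$ on a set $S$ outside $B$. Its slack on $J$ is $y_\sigma-v(S)$. By (2), its loss multiplied by $\beta n$ is the objective in the definition of $\tau$.

If $S$ lies in the core, the constraints outside $J$ hold automatically, since the core and $B$ have total norm at most $\ell^C$. If $S$ is empty or leaves the core, a feasible point has scaled loss at least $\gamma\ell^4$. Therefore, w.h.p.,
$$\tau=\beta nG.\tag{5}$$

**Lemma 3.** $\mathrm{Ent}(\mathrm{IP})=\Phi+\tau-W^2/2-Q+d\log2+o_P(1)$.

*Proof.* Give the objective constraint the multiplier $\mu=\lambda\beta n$ and the resource constraints the multipliers $\nu=\mu u-\theta$, where $\theta$ is supported on $J$. By (5), the maximum over the cube of
$$\sum_ih(x_i)+\mu(c^Tx-\mathrm{IP})+\nu^T(nb-Ax)$$
equals
$$F(\lambda,\theta)=\lambda\tau+\sum_{i\notin B}\log(1+e^{-\lambda\xi_i+\theta^Tv_i})+\sum_{i\in B}\log(1+e^{\theta^Ta_i})-\theta^Tz.$$

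Consider the region $|\lambda-1|,|\theta|\le H^{-2/5}$, in which $\mu>0$ and $\nu\ge0$. By Lemma 1, the last two terms add up to $d\log2+o(1)$, and the items outside the core contribute $o(1)$.

At $(1,0)$ the sum over the core has Hessian $\mathrm{diag}(H,k\Sigma/2)+O_P(\sqrt H)$, by (4) and the symmetry of $g$. Its third derivatives are $O_P(H)$ throughout the region, because $g$ has exponential tails. Hence, uniformly in the region,
$$F=\Phi+\tau+d\log2+(\lambda-1)(\tau-\bar\xi)+\frac H2(\lambda-1)^2+\theta^T\bar v+\frac k4\theta^T\Sigma\theta+o_P(1).$$
The nonconstant terms are minimized at distance $O_P(H^{-1/2})$ from $(1,0)$, with value
$$-\frac{(\tau-\bar\xi)^2}{2H}-Q=-\frac{W^2}{2}-Q+o_P(1).$$
Here we used $\tau=H_1-\Phi+O_P(1)$. On the boundary of the region these terms exceed $\gamma H^{1/5}$ w.h.p., so $F$ has an interior minimizer.

At that point the maximizing $x$ satisfies the objective constraint and the constraints in $J$ with equality. It satisfies the others because $|A(x-x^*)|\le\ell^C$. Thus $\mathrm{Ent}(\mathrm{IP})$ equals the minimum of $F$. ∎

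*Proof of Theorem 1.* Since $|\mathcal Y|=2^d$, the variable in the theorem is $\exp(\mathrm{Ent}(\mathrm{IP})-d\log2-H_1)$. Apply Lemmas 2 and 3. ∎

## V. Second Asymptotic Expansion

We now evaluate the instance-dependent terms. For the expectation we need the following lemma, proved in Appendix C.

**Lemma 4.** *In the uniform model, $nG/\ell^2$ is uniformly integrable.*

*Proof of Theorem 2.* Lemma 2 gives $\tau=H-\Phi+O_P(\log H)$. We have
$$\int_0^\infty\log^2(1+e^{-\xi})\,d\xi=\frac{\zeta(3)}4.$$
By the central limit theorem for Poisson sums, $(H/2-\Phi)/\sqrt{k\zeta(3)/4}$ is therefore asymptotically standard normal. From (5) and $\beta^{-1}=6H/(\pi^2\kappa)$ we obtain
$$nG=\frac{3H^2}{\pi^2\kappa}\left(1+\frac{\sqrt{6\zeta(3)}}{\pi\sqrt H}Z_n\right)$$
with $Z_n$ asymptotically standard normal. By (3), replacing $H$ with $d_*\ell$ changes $Z_n$ by $o_P(1)$. The number of changed coordinates follows from Lemma 2, and the expectation from Lemma 4. ∎

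For Remark 2 we use the counting argument of [4]. A node is branched only if its relaxation has value at least $\mathrm{IP}$. Keep its fixed variables and set the others to $\mathbf 1\{r_i>0\}$. By (2), this gives an integer point with $\xi(S)\le\tau$. Distinct nodes of the same depth give distinct points. There are at most $2^de^{\Phi+\tau}\le n^{d_*}\ell^C$ such points w.h.p., and at most $n$ depths.

## VI. Growing Number of Constraints

All constants in this section are absolute. The upper bound rests on the following lemma. Its proof, in Appendix D, again biases the candidates according to the realized data.

**Lemma 5.** *There is $C_0$ with the following property. Let $N$ be even with $C_0m\ell\le N\le n$, let $\Gamma$ be an $m\times2N$ standard Gaussian matrix, and let $|y|\le\sqrt{mN}$. Then w.h.p. some $x\in\{0,1\}^{2N}$ satisfies $|\Gamma x-y|\le1/n$.*

*Proof of Theorem 3, part 1.* By (VC), w.h.p. all half-space frequencies are within $o(1)$ of their probabilities. Integrating them gives $D_n(u)\ge0.39\sqrt{1+|u|^2}-0.1|u|$ for all $u\ge0$, whereas $D_n(0)\le0.41$. So an optimal pair exists, $|u|\le2$, and each sign of $r_i$ occurs at least $n/3$ times. By (SV) and a union bound over $B$, we also have $|\sum_{i\in B}x_i^*a_i|\le Cm\sqrt\ell$.

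As in [3], [5], condition on the optimal pair, on $I=\{i:r_i<0\}$, and on all items outside $I$. The items in $I$ are then independent, each conditioned only on $r_i<0$.

Let $N$ be an even integer close to a large constant times $m\ell$. W.h.p. we can select $2N$ items of $I$ with $|r_i|\le CN/n$. Let $\rho\le CN^2/n$ be the sum of their $|r_i|$. Given the $r_i$, these items have the form
$$a_i=\frac{|r_i|\,u}{1+|u|^2}+L\Gamma_i,\qquad L=(I_m+uu^T)^{-1/2},$$
with independent standard Gaussian vectors $\Gamma_i$. The target
$$y=L^{-1}\Big(\sum_{i\in B}x_i^*a_i-\rho u-\mathbf 1/n\Big)$$
has norm at most $C(m\sqrt\ell+N^2/n)\le\sqrt{mN}$, since $m\le n/\ell^2$.

Round $x^*$ down and add the items chosen by Lemma 5. Coordinatewise, the slack increases by an amount between $0$ and $\rho u+2\cdot\mathbf 1/n$. The new point is feasible, and (2) gives $G\le5\rho+4\sqrt m/n$. ∎

*Proof of Theorem 3, part 2.* Now $\bar u$ is a fixed positive multiple of $\mathbf 1/\sqrt m$, and $D$ is strongly convex near $\bar u$ uniformly in $m$. Repeat the proof of Lemma 1(i) with $\epsilon=\ell\sqrt{m/n}$ and with all entries bounded by $\ell$. It gives, w.h.p.,
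$$|u-\bar u|\le m\ell^3/\sqrt n=o(m^{-1/2}).\tag{6}$$
Hence $d=m$ and $u_j\ge\gamma/\sqrt m$ for all $j$. Also $\|A\|\le2\sqrt n$ w.h.p., so every feasible integer point has at least $n/400$ ones.

Let $\Delta=m^2\ell^2/(16n)$ and suppose $G\le\Delta$. By (2), there are a set $B$ whose vector $u$ satisfies (6), and a point $x\in\{0,1\}^n$ with at least $n/400$ ones, such that

* (a) $\sum_i|r_i|\,|x_i-\mathbf 1\{r_i>0\}|\le\Delta$;
* (b) $nb-Ax\in\{s\ge0:u^Ts\le\Delta\}$.

We bound the expected number of such pairs $(B,x)$, without requiring $B$ to be optimal.

For fixed $B$, the density of $u$ is at most $\mathrm E|\det A_B|\le m^{m/2}$. The ball (6) has volume at most $(C\ell^3\sqrt{m/n})^m$. So the expected number of sets $B$ satisfying (6) is at most $(C\ell^3\sqrt n)^m$.

Given the items of $B$, the other $|r_i|$ are independent with density at most one. The expected number of points satisfying (a) is therefore at most
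$$2^m\min_{\lambda>0}e^{\lambda\Delta+n/\lambda}=2^mn^{m/2}.$$

Given also all the $r_i$, the vector $Ax$ is Gaussian with density at most $(C/n)^{m/2}$. The simplex in (b) has volume at most $(C\Delta/\sqrt m)^m$. The product of the four bounds is $(C\ell^5m^{3/2}n^{-1/2})^m$, which tends to zero. ∎

## VII. Conclusion

For a fixed number of constraints we determined the constant and the Gaussian fluctuations of the integrality gap. Choosing the tilt according to the instance removes these fluctuations and leaves a Gumbel law. For Gaussian data we also found the correct power of $m$. The exact constant for growing $m$, and data without a density, are not covered here.

## Appendix

### A. Proof of Lemma 1

*Part (i).* The bound on the items follows from (A1). We have $\nabla D(u)=b-\mathrm E[a_1;c_1>u^Ta_1]$. If $u=\bar u+e\ge0$ with $|e|$ small, then the optimality of $\bar u$ and (A2) give
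$$e^T\nabla D(u)\ge\mathrm E\big[|e^Ta_1|;\ c_1\text{ lies between }\bar u^Ta_1\text{ and }u^Ta_1\big]\ge\gamma|e|^2.$$

Apply (VC) with $\epsilon=\ell/\sqrt n$ to the sets $\{c>u^Ta,\ \pm a^{(j)}>t\}$, where $a^{(j)}$ is the $j$th coordinate, and integrate over $0\le t\le\ell^2$. It follows that the subgradient $b-n^{-1}\sum_ia_i\mathbf 1\{c_i>u^Ta_i\}$ of $D_n$ is within $C\ell^3/\sqrt n$ of $\nabla D(u)$ for all $u$. For $|e|=\delta$ it therefore has positive inner product with $e$. By convexity, $D_n$ attains its minimum, and only within distance $\delta$ of $\bar u$.

Linear programming duality now provides a pair that is optimal with weak inequalities. By (A2), some $r_i$ is positive except with negligible probability. On that event $z$ has a density, so the inequalities are almost surely strict.

The subgradient estimate also gives $s/n\to\nabla D(\bar u)$ in probability. This proves the claim about $d=\bar d$ following Theorem 2.

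*Part (ii).* Fix $(J,B)$ and the items of $B$, with $u_J>0$ and $|u-\bar u|\le\delta$. Let $P^0$ be the unconditioned i.i.d. law of the other items. We may assume that the core has at most $\ell^6$ items, each of norm at most $\ell^2$. The complementary event stays negligible after summation over all pairs $(J,B)$.

Given the core and its indices, the remaining items are i.i.d. conditioned on $n|r_i|>\ell^5$. By (A2), their law contains, with a fixed positive weight, the uniform law on a fixed cube lying strictly above the hyperplane. Except with probability $e^{-\gamma n}$, we may therefore write $z=z'-U$. Here $U$ is independent of $z'$ and is a sum of $\lceil\gamma n\rceil$ independent uniform vectors on a cube in $\mathbb R^m$. Replacing the core items by non-core items couples $z'$ with its version for the empty core, at expected distance at most $\ell^C$.

The coordinates of $U$ are independent. By Fourier inversion, their densities are bounded by $Cn^{-1/2}$ and have derivatives bounded by $C/n$.

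Given $z_J=y$, the pair is optimal exactly when $y$ lies in the open parallelepiped spanned by the columns of $A_{JB}$ and each other coordinate of $z$ exceeds a threshold determined by $y$. Let $\varrho(y|\mathcal C)$ be the density of $z_J$ on this event. On the parallelepiped it is the expectation of a product of $d$ densities and $m-d$ distribution functions of coordinates of $U$. Hence
$$\varrho(y|\mathcal C)\le Cn^{-d/2},\qquad|\varrho(y|\mathcal C)-\varrho(y|\emptyset)|\le\ell^Cn^{-(d+1)/2}.\tag{7}$$

Now sum over the at most $n^d$ sets $B$ and substitute $c_i=u^Ta_i$ for $i\in B$, with Jacobian $|\det A_{JB}|$. By (A1), the first bound in (7) yields the dominating measure
$$Cn^{d/2}e^{-\gamma\sum_{i\in B}|a_i|}\,da_B\,du_J\,dy\quad\text{on}\quad|u-\bar u|\le\delta,\ \ |y|\le\sum_{i\in B}|a_i|.\tag{8}$$
Its total mass is at most $\ell^C$. Replacing $\varrho(y|\mathcal C)$ by $\varrho(y|\emptyset)$ therefore costs at most $\ell^Cn^{-1/2}$ in total variation. After this replacement, the core given $\omega$ has its law under $P^0$.

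Under $P^0$ the core is a binomial process whose intensity at $(t,v)$ is
$$\frac{n-d}{n}\big[f(v,u^Tv-t/n)+f(-v,-u^Tv+t/n)\big].$$
By (A3) and the Poisson approximation of the binomial law, it is within $O(n^{-\gamma})$ of the stated Poisson process. This proves (ii).

We record a consequence for Appendix C. Let $\mathcal E$ be an event determined by $\omega$ and the indexed core. If $P^0(\mathcal E)\le\epsilon$ for each fixed value of $\omega$ with $|u-\bar u|\le\delta$, then the two bounds in (7) give
$$\Pr[\mathcal E]\le\min\{\epsilon+Cn^{-\gamma},\ \ell^C\epsilon+Cn^{-2}\}.\tag{9}$$

*Part (iii).* Requiring $s_j<n^{1/4}$ replaces one distribution function in $\varrho$ by an increment of size $O(n^{-1/4})$. This event thus has probability at most $\ell^Cn^{-1/4}$. Each of the other conditions fails on a set of mass $o(1)$ under (8). ∎

### B. Proof of Lemma 2

We condition on $(\xi_i)$. After discarding an event of arbitrarily small probability, we may assume that the errors in (4) are $O(\sqrt H)$, that $\sum_ip_i\xi_i^3=O(H)$, and hence that $W=O(1)$.

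Fix $\chi\in\mathbb R$ and put $t_0=H_1-\Phi+W^2/2$ and $t=t_0+\chi$. Define
$$T_S=\{y-s: y\in\mathcal Y,\ s\ge0,\ w^Ts\le t-\xi(S)\},\qquad\mathcal N=|\{S\ne\emptyset:v(S)\in T_S\}|.$$
Then $\tau>t$ if and only if $\mathcal N=0$.

Let $\langle\cdot\rangle$ denote expectation over a random set containing each $i$ independently with probability $p_i$. The set $S$ then has probability $e^{-\xi(S)-\Phi}$. The simplices forming $T_S$ are disjoint, so with $\psi(x)=e^{-x}(x^+)^d/d!$ we have
$$\mathrm{vol}\,T_S=\frac{|\mathcal Y|\,e^{\Phi+t}}{\beta^de^H}\cdot\psi(t-\xi(S))\,e^{-\xi(S)-\Phi}.\tag{10}$$
The first factor is at most $H^C$.

*Step 1: total volume.* By Fourier inversion,
$$\langle\psi(t-\xi(S))\rangle=\frac1{2\pi}\int\frac{\langle e^{\mathrm i\eta(t-\xi(S))}\rangle}{(1+\mathrm i\eta)^{d+1}}\,d\eta.$$
The numerator has modulus at most $\exp\big(-\gamma\sum_{\xi_i\le1}(1-\cos\eta\xi_i)\big)$. W.h.p. this is at most $e^{-\gamma H\eta^2}$ for $|\eta|\le1$.

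For $1\le|\eta|\le H$ the sum has mean at least $0.15k$, and w.h.p. it is $2k$-Lipschitz in $\eta$. A Chernoff bound on a net shows that w.h.p. the modulus is at most $e^{-\gamma H}$ on this whole range. The range $|\eta|>H$ contributes $O(1/H)$.

By Lyapunov's theorem, $(\xi(S)-\bar\xi)/\sqrt H$ is asymptotically standard normal. Dominated convergence now gives
$$\langle\psi(t-\xi(S))\rangle=(2\pi H)^{-1/2}\big(e^{-W^2/2}+o(1)\big).$$
By (10) and the definition of $H_1$,
$$\frac{\sum_S\mathrm{vol}\,T_S}{(\pi k)^{d/2}\sqrt{\det\Sigma}}\to e^\chi.\tag{11}$$

*Step 2: atypical tuples.* Fix $R$. Call $(S_1,\dots,S_R)$ *typical* if both of the following hold.

* The quantities $|S_\alpha|$, $|S_\alpha\cap S_{\alpha'}|$ and $\sum_{i\in S_\alpha}p_i$ are within $H^{2/3}$ of their means under independent sampling from $\langle\cdot\rangle$.
* Each $S_\alpha$ has at least $2^{-R}k\log2$ private elements, that is, elements in no other set of the tuple.

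Since $p_i\le1/2$, Bernstein's inequality bounds the probability of an atypical tuple by $Ce^{-\gamma H^{1/3}}$. By (10),
$$\sum_{\text{atypical}}\ \prod_\alpha\mathrm{vol}\,T_{S_\alpha}\le H^Ce^{-\gamma H^{1/3}}\to0.\tag{12}$$

Suppose that the indicator vectors of the $S_\alpha$ are linearly independent. Choose $R$ indices giving a nonsingular integer matrix and condition on the other marks. This shows that $(v(S_\alpha))_\alpha$ has a density bounded by a constant. By (12), independent atypical tuples contribute $o(1)$ to the factorial moment $\mathrm E[(\mathcal N)_R]$.

For a dependent tuple of distinct nonempty sets, take a maximal independent subtuple. This subtuple is atypical. Otherwise, in any 0–1 vector of its span, private elements would force all coefficients into $\{0,1\}$, and the pairwise intersections would allow at most one coefficient equal to $1$.

An $R'$-dimensional subspace contains at most $2^{R'}$ vectors with entries in $\{0,1\}$, so each subtuple has boundedly many extensions. By (12) for $R'<R$, dependent tuples also contribute $o(1)$.

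*Step 3: typical tuples.* For a typical tuple, the covariances given by (4) and Lyapunov's theorem show that
$$k^{-1/2}(\bar v,v(S_1),\dots,v(S_R))\Rightarrow(Z,Z+Z_1,\dots,Z+Z_R).$$
Here $Z\sim N(0,(\log2-\frac12)\Sigma)$ and $Z_\alpha\sim N(0,\Sigma/2)$ are independent.

We need this convergence locally in the last $R$ components. Fix the frequency $\eta$ of the first component, and let $\eta_1,\dots,\eta_R$ be the other frequencies. With $\hat g$ the characteristic function of a mark, the joint characteristic function is bounded by
$$\prod_\alpha\ \prod_{i\text{ private to }S_\alpha}\big|\hat g\big((p_i\eta+\eta_\alpha)/\sqrt k\big)\big|.$$
We have $|\hat g(x)|\le e^{-\gamma\min\{|x|^2,1\}}$ and $\hat g\in L^2$. So the $\alpha$th factor is at most $Ce^{-\gamma|\eta_\alpha|^2}$ for $|\eta_\alpha|\le\sqrt k/2$. By Cauchy–Schwarz, its integral over the remaining range is $O(e^{-\gamma k})$.

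Fourier inversion therefore applies. The complex measure $\mathrm E[e^{\mathrm i\eta^T\bar v/\sqrt k};(v(S_\alpha))_\alpha\in\cdot\,]$ has density
$$\big((\pi k)^{d}\det\Sigma\big)^{-R/2}\Big(\mathrm E\big[e^{\mathrm i\eta^TZ-RZ^T\Sigma^{-1}Z}\big]+o(1)\Big),$$
uniformly over typical tuples and over points of norm $O(\ell^{1/4})$. Together with (11) and Step 2, this yields
$$\mathrm E\big[e^{\mathrm i\eta^T\bar v/\sqrt k}(\mathcal N)_R\big]\to\mathrm E\big[e^{\mathrm i\eta^TZ}e^{R(\chi-Z^T\Sigma^{-1}Z)}\big].$$

*Step 4: conclusion.* The Bonferroni inequality states that $\big|\mathbf 1\{\mathcal N=0\}-\sum_{R<K}(-1)^R\binom{\mathcal N}{R}\big|\le\binom{\mathcal N}{K}$. Letting $n\to\infty$ and then $K\to\infty$, we obtain
$$\mathrm E\big[e^{\mathrm i\eta^T\bar v/\sqrt k};\tau-t_0>\chi\big]\to\mathrm E\big[e^{\mathrm i\eta^TZ}\exp(-e^{\chi-Z^T\Sigma^{-1}Z})\big]$$
for all $\eta$ and $\chi$. Hence $(\bar v/\sqrt k,\tau-t_0)\Rightarrow(Z,Z^T\Sigma^{-1}Z+\log E)$, where $E$ is exponential with mean one and independent of $Z$. Thus $\tau-t_0-Q\Rightarrow\log E$, which is the first claim.

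The second claim follows from the tightness of $\tau-t_0$ and from Step 2 with $R=1$. ∎

### C. Proof of Lemma 4

Fix $\omega$ with $|u-\bar u|\le\delta$ and an integer $1\le M\le\ell^2$. Form $M$ disjoint groups of $\lfloor(n-d)/M\rfloor$ indices outside $B$. Under $P^0$ the groups are independent. In each group, the points $(n|r_i|/M,v_i)$ with first coordinate at most $\ell^3$ are within $o(1)$ in total variation of a Poisson process of intensity $\kappa g(v)$.

Apply Lemma 2 with all $m$ coordinates, with each $u_j$ replaced by $1+|\bar u|$, and with the single target $y=\sum_{i\in B}x_i^*a_i$. For large $n$, each group contains with probability at least $1/2$ a set $S$ such that $v(S)\le y$ and
$$\sum_{i\in S}\frac{n|r_i|}{M}+nu^T(y-v(S))\le C\ell^2.$$
Such a set lies in the core. Rounding $x^*$ down and flipping $S$ gives a feasible point, so $nG\le CM\ell^2$ by (2). From (9),
$$\Pr[nG>CM\ell^2]\le\min\{2^{-M}+Cn^{-\gamma},\ \ell^C2^{-M}+Cn^{-2}\}.$$
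We always have $G\le m$, by rounding down an optimal vertex. Uniform integrability follows by using the first bound for $M<\lfloor\ell^2\rfloor$ and the second for $M=\lfloor\ell^2\rfloor$. ∎

### D. Proof of Lemma 5

We begin with a second moment estimate.

*Claim.* Let $V$ be a random vector taking finitely many values in a Euclidean space, with $\sqrt N/8\le|V|\le\sqrt N$. Suppose that the cosine $q$ between two independent copies satisfies $\Pr[|q|>t]\le Ce^{-\gamma Nt^2}$. Let $\Gamma'$ be a standard Gaussian map into $\mathbb R^{m'}$ with $m'\le m$, and let $|y'|\le4\sqrt N$. Then w.h.p. some value $v$ of $V$ satisfies $|\Gamma'v-y'|\le1/n$.

To prove the claim, let $E_v$ be this event for a fixed $v$, and let $Y$ be the average of $\mathbf 1_{E_v}/\Pr[E_v]$ over the law of $V$. Then $\mathrm E[Y]=1$, and $\Pr[E_v]\ge n^{-3m}$ for large $n$. For $|q|\le1/2$, the bivariate normal density gives
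$$\frac{\Pr[E_v\cap E_{v'}]}{\Pr[E_v]\Pr[E_{v'}]}\le(1-q^2)^{-m/2}e^{C|q|}\le e^{mq^2+C|q|}.$$
Since $N/m\to\infty$, we get
$$\mathrm E[Y^2]\le1+o(1)+Cn^{3m}e^{-\gamma N/4}\to1$$
when $C_0$ is large. The claim follows from Chebyshev's inequality.

Now split $\Gamma=(\Gamma_1,\Gamma_2)$ into two halves and condition on $\Gamma_1\mathbf 1$ and $\Gamma_2\mathbf 1$. The restrictions of $\Gamma_1$ and $\Gamma_2$ to $\mathbf 1^\perp$ remain independent standard Gaussian maps.

Let $\mu\in\mathbf 1^\perp$ be the least-norm solution of $\Gamma_1\mu=y-\Gamma\mathbf 1/2$. For any $x_1,x_2\in\{0,1\}^N$,
$$\Gamma_1x_1+\Gamma_2x_2-y=\Gamma_1(x_1-\mathbf 1/2-\mu)+\Gamma_2(x_2-\mathbf 1/2).\tag{13}$$
By (SV), w.h.p. $|\mu|^2\le C(m+\sqrt\ell)$. The direction of $\mu$ is uniform in $\mathbf 1^\perp$. Hence, for large $C_0$, w.h.p.
$$\|\mu\|_\infty^2\le C|\mu|^2\frac{\log N}{N}\le\frac1{16}.$$

Put $\mathcal W=\{\mathbf 1,\mu\}^\perp$. By rotation invariance, given $\mu$ the row space of $\Gamma_1|_{\mathbf 1^\perp}$ is spanned by $\mu$ and a uniformly random $(m-1)$-dimensional subspace of $\mathcal W$. We realize this subspace as the row space of a standard Gaussian map $\Gamma'$ on $\mathcal W$.

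Draw $X\in\{0,1\}^N$ with independent coordinates and mean $\mathbf 1/2+\mu$. Condition on the projection of $X-\mathbf 1/2-\mu$ onto $\mathrm{span}\{\mathbf 1,\mu\}$ having norm at most one. By Markov's inequality this event has probability at least $1/2$. By Hoeffding's inequality, the projection $V$ of $X-\mathbf 1/2-\mu$ onto $\mathcal W$ then satisfies the hypotheses of the claim.

Apply the claim with $y'=0$, and apply (SV) to $\Gamma'$; for $m=1$ this step is not needed. We obtain $x_1$ such that the projection of $x_1-\mathbf 1/2-\mu$ onto the row space of $\Gamma_1$ has norm at most $2$. Since $\|\Gamma_1\|\le2\sqrt N$ w.h.p., the first term on the right of (13) has norm at most $4\sqrt N$.

Finally, group the coordinates of $x_2$ into $N/2$ pairs and place one $1$ in each pair at random. Then $V=x_2-\mathbf 1/2$ lies in $\mathbf 1^\perp$ and satisfies the hypotheses of the claim. The map $\Gamma_2|_{\mathbf 1^\perp}$ is independent of everything used so far. The claim therefore provides $x_2$ for which (13) has norm at most $1/n$. ∎
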